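# Sharp error rate expansions and optimal bandwidths for the centroid classifier of discretely observed functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carroll, Delaigle and Hall (2013) expanded the error rate of the centroid classifier in terms of the two bandwidths used to smooth the training curves and the new curve. Their result is for Gaussian curves, and its remainder is too large to identify the best bandwidths except in one case. We give an expansion that does not need Gaussianity, holds down to the smallest order of training bandwidth for which the classifier exists, and has a negligible remainder. It also corrects the two bias constants of the earlier theorem. Suppose there are $n$ training curves, each observed at about $m$ random points. When bias and variance compete, the best bandwidth for the new curve is of size $m^{-2/3}$, rather than $m^{-1/2}$. For the training curves we obtain one formula, with explicit constants, which yields the sizes $(nm)^{-1/3}$, $\{nm\min(m,n)\}^{-1/3}$, $(nm^2)^{-1/3}$ or $m^{-1}\log n$, according to the model.

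## 1. Introduction

Curves are recorded at finitely many points and with noise, and they are usually smoothed before being analysed. In estimation and testing this step is often asymptotically harmless; see Zhang and Chen (2007) and Hall and Van Keilegom (2007). Carroll, Delaigle and Hall (2013), henceforth CDH, discovered that classification is different. Their main theorem expands the error rate of the centroid classifier, for Gaussian curves, in the bandwidths $h$ and $h_1$ applied to the new curve and to the training curves. The coefficients can have either sign, so the best level of smoothing varies greatly between problems.

Later theory for discretely observed curves has mostly addressed consistency or convergence rates of risk. See, for example, Dai, Müller and Yao (2017), Wang et al. (2021), Tan, Jian and Zang (2026) and Wang, Tian and Cao (2026). Those results do not describe error rate as a function of bandwidth, and to our knowledge the expansion of CDH is still the most precise that does.

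That expansion leaves several questions open. With $m$ observations per curve, its remainder includes $O\{m^{-1}+(mh)^{-2}\}$, which conceals the effect of $h$ once $h=O(m^{-1/2})$. The size of the best $h_1$ is found only when two particular constants are positive. One of them vanishes in two of the most familiar settings: a balanced training sample, and equally likely populations with a common covariance.

In this paper we address these questions. The term of size $m^{-1}$ is explicit and free of the bandwidths. There is no term of size $(mh)^{-2}$. Its place is taken by a smaller one, of size $(m^2h)^{-1}$, so that the trade-off occurs at $h\asymp m^{-2/3}$. We also find the next terms in $h_1$, which govern the two settings just mentioned, and we identify the pair of bandwidths that jointly minimises the actual error rate. The curves need only have a smooth distribution in one direction.

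It turns out, too, that the coefficients of $h^2$ and $h_1^2$ given by CDH omit a contribution. The correct coefficients involve the average of the curves lying on the decision boundary, and the omission can reverse their sign.

Variance terms of size $(m^2h)^{-1}$ are familiar in semiparametric estimation; see Linton (1995), Powell and Stoker (1996), Ichimura and Linton (2005) and Delyon and Portier (2016). Lemma 1(c) below is a result of that type for integrals of local linear estimators. Its proof uses the known principle that aggregated smoother weights estimate an inverse density; see, for example, Lin and Han (2022). We do not treat the scale-adjusted and quadratic classifiers that CDH also discuss.

## 2. Model and methodology

### 2.1. Model

We use the model of CDH, on $\mathcal I=[0,1]$. For $k=0,1$, the training data from population $\Pi_k$ are
$$Y_{kji}=g_{kj}(X_{kji})+\varepsilon_{kji},\qquad 1\le i\le m_{kj},\quad 1\le j\le n_k .$$
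The data to be classified are $Y_i=g(X_i)+\varepsilon_i$, $1\le i\le m$. All curves, design points and errors are independent. Curves from $\Pi_k$ have a common law, with mean $\mu_k$ and covariance operator $G_k$. Errors from $\Pi_k$ have a common law, with mean zero and variance $\sigma_k^2$. The design points have density $f$.

We write $P_k$ and $E_k$ when the new data come from $\Pi_k$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathcal I)$.

### 2.2. Estimating the curves and their means

Given a kernel $K$, put $t_i=(x-X_i)/h$ and
$$U(x)=\frac1{mh}\sum_{i=1}^mK(t_i)\begin{pmatrix}1&t_i\\ t_i&t_i^2\end{pmatrix},\qquad w_i(x)=\frac{K(t_i)}{mh}\,(1,0)\,U(x)^{-1}\binom1{t_i}.$$
The local linear estimator of $g$ is $\hat g=\sum_iY_iw_i$. The estimators $\hat g_{kj}$ are defined in the same way, with bandwidth $h_1$, and $\hat\mu_k=n_k^{-1}\sum_j\hat g_{kj}$.

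### 2.3. Constructing the classifier

The centroid classifier chooses $\Pi_1$ if
$$S=\|\hat g-\hat\mu_0\|^2-\|\hat g-\hat\mu_1\|^2$$
is positive, and $\Pi_0$ otherwise. If $S$ is undefined, the decision can be arbitrary. Let $\mathrm{err}_k$ be the probability of a wrong decision under $P_k$. Let $\mathrm{err}_{k0}$ be the same probability when the true curves replace all the estimated ones. With prior probabilities $\pi_0$ and $\pi_1$, the overall error rate is $\mathrm{err}=\pi_0\,\mathrm{err}_0+\pi_1\,\mathrm{err}_1$.

## 3. Theoretical properties

### 3.1. Expansion of error rate

Put $n=n_0+n_1$, $\nu=nm$, $s_k=2k-1$, $\delta=\mu_1-\mu_0$ and $\bar\mu=(\mu_0+\mu_1)/2$. Our assumptions are as follows.

> **(3.1)** (a) The errors have finite moments of all orders; (b) $f$ is Lipschitz continuous and bounded away from zero on its support $\mathcal I$.

> **(3.2)** For $k=0,1$, under $P_k$: (a) $g\in C^2(\mathcal I)$, and $\|g\|_{C^2}$ has finite moments of all orders; (b) $g=Z\psi+g^\circ$, where $\psi\in C^2(\mathcal I)$ is nonrandom, $\langle\delta,\psi\rangle=1$, and the scalar $Z$ has, given $g^\circ$, a density $\varrho$ with three continuous derivatives. Moreover, $\Lambda=\max_{0\le\ell\le3}\sup|\varrho^{(\ell)}|$ satisfies $E_k\{\Lambda(1+\|g^\circ\|_{C^2})^q\}<\infty$ for all $q$.

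> **(3.3)** (a) $K$ is a bounded, symmetric probability density supported in $[-1,1]$, and is bounded away from zero on some interval; (b) as $n\to\infty$, $n_0\asymp n_1$, $m_{kj}\asymp m$ uniformly, $(\log n)^3=o(m)$ and $m=O(n^C)$ for some $C$; (c) $h,h_1\to0$ and $h,h_1\ge h_{\min}=C_0m^{-1}\log n$, where $C_0$ is a sufficiently large constant.

A Gaussian process with $C^2$ paths and $\langle\delta,G_k\delta\rangle>0$ satisfies (3.2). Part (a) follows from Fernique's theorem. For (b), take $Z=\langle\delta,g\rangle$ and $\psi=G_k\delta/\langle\delta,G_k\delta\rangle$, so that $Z$ is normal and independent of $g^\circ$. Thus all the populations allowed by CDH are covered. In general $g^\circ$ can be far from Gaussian, for example discrete.

The limiting classifier is based on the sign of $T=\langle\delta,g-\bar\mu\rangle=Z-z$, where $z=\langle\delta,\bar\mu-g^\circ\rangle$. Put $g_t=g^\circ+(z+t)\psi$ and, for a functional $\varphi$, define
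$$p_k(t)=E_k\,\varrho(z+t),\qquad p_k(t;\varphi)=E_k\{\varrho(z+t)\varphi(g_t)\},\qquad \gamma_k=\frac{E_k\{\varrho(z)\,(g^\circ+z\psi)\}}{p_k(0)},$$
with $\gamma_k=0$ if $p_k(0)=0$. Then $p_k$ is the density of $T$, and $p_k(t;\varphi)=p_k(t)E_k\{\varphi(g)\mid T=t\}$. The function $\gamma_k=E_k(g\mid T=0)\in C^2(\mathcal I)$ is the average curve on the decision boundary.

Let $\kappa=\int K^2$, $\kappa_2=\int t^2K(t)\,dt$ and
$$J(y)=\int K(t)K(t-y)\Big\{1+\frac{t(t-y)}{\kappa_2}\Big\}dt,\qquad\lambda=\int J^2 .$$
Since $\int J=1$, we have $\lambda>0$. Finally, put $\nu_k^{-1}=n_k^{-2}\sum_jm_{kj}^{-1}$ and
$$
\begin{aligned}
a_k&=\tfrac12s_k\sigma_k^2\,p_k'(0)\int\frac{\delta^2}{f},\qquad\qquad e_k=\tfrac12s_k\lambda\sigma_k^2\,p_k'(0)\int\frac{\delta^2}{f^2},\\
c_k&=-\tfrac12s_k\kappa_2\,p_k(0)\langle\delta,\gamma_k''\rangle,\qquad d_n=\frac\kappa2\Big(\frac{\sigma_1^2}{\nu_1}-\frac{\sigma_0^2}{\nu_0}\Big)\int\frac1f,\\
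c_{k1}&=\tfrac12s_k\kappa_2\,p_k(0)\{\langle\mu_1-\gamma_k,\mu_1''\rangle-\langle\mu_0-\gamma_k,\mu_0''\rangle\}.
\end{aligned}\tag{3.4}
$$
Proofs of all the theorems are in the Appendix.

**Theorem 1.** *If (3.1)–(3.3) hold, then*
$$
\begin{aligned}
\mathrm{err}_k={}&\mathrm{err}_{k0}+\frac{a_k}m+c_kh^2+\frac{e_k}{m^2h}+c_{k1}h_1^2+\frac{s_kp_k(0)\,d_n}{h_1}\\
&+o\Big(h^2+\frac1{m^2h}+h_1^2+\frac1{\nu h_1}\Big).
\end{aligned}\tag{3.5}
$$
*Furthermore, for a quantity $A_{kn}(h_1)$ that does not depend on $h$,*
$$\mathrm{err}_k=A_{kn}(h_1)+c_kh^2+\frac{e_k}{m^2h}+o\Big(h^2+\frac1{m^2h}\Big)+O\Big(\frac{h_1^2}m\Big).\tag{3.6}$$

The term in $d_n$ agrees with that of CDH. Their remainder $O\{m^{-1}+(mh)^{-2}\}$ has become the explicit terms in $a_k$ and $e_k$. For Gaussian curves $s_kp_k'(0)>0$, so both of these terms are positive whenever $\sigma_k>0$. Formula (3.6) isolates the effect of $h$ even when it is much smaller than that of $h_1$.

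**Remark 1 (Bias constants).** For Gaussian curves,
$$\gamma_k=\mu_k-\frac{s_k\|\delta\|^2}{2\langle\delta,G_k\delta\rangle}\,G_k\delta .$$
The constants $c_k$ and $c_{k1}$ of CDH are those in (3.4) with $\mu_k$ in place of $\gamma_k$. (We disregard a stray factor $\kappa_2$ in their formulae for the variance of $S$.) The difference arises because smoothing changes the variance of $S$, as well as its mean, by order $h^2+h_1^2$. That change is present in their Section A.4 but is dropped at the end of their Section A.5. Section 4 shows that it matters.

**Remark 2 (Range of bandwidths).** The order of the lower bound on $h_1$ cannot be reduced. Suppose $h_1\le cm^{-1}\log n$ with $c$ small. Then each training design misses $[0,2h_1]$ with probability at least $n^{-1/2}$, independently of the others. Hence, with probability tending to 1, some $\hat g_{kj}$ is undefined throughout $[0,h_1)$.

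### 3.2. Higher-order terms in $h_1$

The term in $h_1^{-1}$ that (3.5) contributes to $\mathrm{err}$ is proportional to $\{\pi_1p_1(0)-\pi_0p_0(0)\}\,d_n$. The first factor vanishes for equally likely Gaussian populations with $G_0=G_1$. The second vanishes if the training sample is *balanced*, meaning that $n_0=n_1$, $\sigma_0=\sigma_1$ and $m_{0j}=m_{1j}$ for all $j$. In both cases more terms are needed.

For $r=0,1$, let $\omega_r=n_r^{-2}\sum_jm_{rj}^{-2}$, which is of size $(\nu m)^{-1}$. Put
$$\varphi_r(g)=\langle g-\mu_r,G_r(g-\mu_r)\rangle,\qquad\tilde\varphi_r(g)=\int(g-\mu_r)^2f^{-2}.$$
With primes denoting derivatives in $t$, define
$$
\begin{aligned}
p_{kn}&=p_k(0)+\frac{\sigma_k^2p_k''(0)}{2m}\int\frac{\delta^2}f+\sum_{r=0}^1\frac{s_r\,p_k'(0)\operatorname{tr}G_r+p_k''(0;\varphi_r)}{2n_r},\\
v_{kn}&=\frac\lambda2\sum_{r=0}^1\sigma_r^2\,\omega_r\,p_k'(0;\tilde\varphi_r).
\end{aligned}
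$$

**Theorem 2.** *Assume (3.1)–(3.3). There is a nonrandom $D=d_n/h_1+o\{(\nu h_1)^{-1}\}$, which depends on neither $k$ nor $h$ and is exactly zero for balanced samples, such that*
$$
\begin{aligned}
\mathrm{err}_k={}&B_{kn}(h)+c_{k1}h_1^2+s_k\Big(p_{kn}D+\frac{v_{kn}}{h_1}\Big)+o\Big\{h_1^2+\Big(\frac1m+\frac1n\Big)|D|+\frac1{\nu mh_1}\Big\}\\
&+O\Big\{h^2|D|+\frac{h^2}\nu+\frac1{\nu m(h+h_1)}\Big\},
\end{aligned}\tag{3.7}
$$
*where $B_{kn}(h)$ does not depend on $h_1$.*

### 3.3. Bandwidths that minimise overall error rate

Write $x^+=\max(x,0)$ and
$$c^0=\sum_k\pi_kc_k,\quad c_1^0=\sum_k\pi_kc_{k1},\quad e^0=\sum_k\pi_ke_k,\quad b_n=\sum_k\pi_ks_k(p_{kn}d_n+v_{kn}).$$

**Theorem 3.** *Assume (3.1), (3.2) and (3.3)(a),(b), and let $h_{\max}>0$ be a sufficiently small constant. Suppose $(h^*,h_1^*)$ minimises $\mathrm{err}$ over $[h_{\min},h_{\max}]^2$, exactly or to within $O(m^{-2})$.*

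*(i) If $c^0<0$, then $\liminf h^*>0$. If $c_1^0<0$, then $\liminf h_1^*>0$.*

*(ii) If $c^0,c_1^0>0$ and $e^0\neq0$, then*
$$h^*\sim\Big(\frac{e^0}{2c^0}\Big)^{1/3}m^{-2/3}\ \text{ when }e^0>0,\qquad h^*\sim h_{\min}\ \text{ when }e^0<0.$$

*(iii) If $c^0,c_1^0>0$, then*
$$h_1^*\sim\max\Big\{h_{\min},\Big(\frac{b_n^+}{2c_1^0}\Big)^{1/3}\Big\}$$
*in each of the following cases:*

- *(A) $|b_n|\asymp(nm)^{-1}$;*
- *(B) $\pi_0p_0(0)=\pi_1p_1(0)$, $e^0>0$ and $|b_n|\asymp\{nm\min(m,n)\}^{-1}$;*
- *(C) the sample is balanced, $e^0>0$ and $|b_n|\asymp(nm^2)^{-1}$.*

In each of (A)–(C) the upper bound on $|b_n|$ is automatic, so the size condition only excludes a further cancellation. We do not treat such cancellations, or the cases $c^0=0$ and $c_1^0=0$.

When $c^0,c_1^0,e^0>0$, the choice $h\asymp m^{-1/2}$ suggested by CDH adds a term of size $m^{-1}$ to the error rate. The choice $h^*$ adds only a term of size $m^{-4/3}$.

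Case (A) with $b_n>0$ gives the size $(nm)^{-1/3}$ found by CDH. For $b_n<0$ they showed that a smaller order is better, but did not determine it. Theorem 3 shows that the optimum is at the lower end of the range, of size $m^{-1}\log n$. When $c_1^0<0$, part (i) shows that $h_1^*$ does not tend to zero, whatever the sign of the variance term.

**Remark 3 (Equally spaced design).** The terms in $\lambda$ are caused by randomness of the design. Suppose each design is a grid, $X_i=(i-\frac12)/m$, and $K$ is Riemann integrable. For $X_i\in[2h,1-2h]$, the $w_i$ are translates of one function whose translates along the infinite grid sum to 1. Hence $\int w_i=1/m$, and $\langle u,w_i\rangle=u(X_i)/m+O(h/m)$ for $u\in C^2$. Only $O(mh)$ other indices remain, so Lemma 1(c) below holds with $f=1$ and $\lambda=0$. The rest of the proof is unchanged, with Riemann sums replacing the law of large numbers. Thus Theorems 1 and 2 hold with $f=1$ and $\lambda=0$.

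## 4. An illustration

Let $f=1$ and $\psi_\ell(x)=\sqrt2\cos(\ell\pi x)$, and fix $\rho\in(-1,1)$. Under $P_k$, let $g=Z_1\psi_1+Z_2\psi_2$, where $Z_1$ and $Z_2$ are independent and normal, with common mean $s_k/2$ and variances $(1+\rho)/2$ and $(1-\rho)/2$. Then $\delta=\psi_1+\psi_2$, $T\sim N(s_k,1)$ and $\gamma_k=-\frac12s_k\rho(\psi_1-\psi_2)$. With $\phi$ the standard normal density, (3.4) gives
$$c_k=c_{k1}=\tfrac34\pi^2\kappa_2\phi(1)\,\rho,\qquad e_k=\lambda\sigma_k^2\phi(1).$$
The formulae of CDH give $c_k=c_{k1}=\frac54\pi^2\kappa_2\phi(1)$ for every $\rho$, which has the wrong sign when $\rho<0$.

There is a direct check. To first order, smoothing the new curve multiplies $\psi_\ell$ by $1-\ell^2y$, where $y=\frac12\pi^2\kappa_2h^2$. This multiplies the mean of $T$ by $1-\frac52y$ and its standard deviation by $1-(\frac52-\frac32\rho)y$. The error rate therefore changes by $\frac32\rho\,\phi(1)y=c_kh^2$.

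Now take $\rho>0$ and a balanced sample, with $m_{kj}=m$ and $\sigma_k=\sigma>0$. Here $\sum_rs_kp_k'(0;\tilde\varphi_r)=2\phi(1)(1-\rho^2)$. Case (C) applies, and
$$h^*\sim\Big(\frac{2\lambda\sigma^2}{3\pi^2\kappa_2\,\rho\,m^2}\Big)^{1/3},\qquad h_1^*\sim\max\Big\{h_{\min},\Big(\frac{1-\rho^2}{n_0}\Big)^{1/3}h^*\Big\}.$$
The second term in the maximum is the larger if $n(\log n)^3=o(m)$.

## Appendix: Proofs of Theorems 1–3

### A.1. Preliminary results

Below, $C$ is a generic constant. By (3.3)(a), $K$ is bounded below on an interval in $(0,1]$, of length $5\ell_0$ say, and on its reflection. Given a bandwidth $h$, divide $\mathcal I$ into equal cells of length between $\ell_0h/2$ and $\ell_0h$. Call a design *good* if every cell contains between half and twice its expected number of points.

By Chernoff's bound, a design is bad with probability at most $Cm\exp(-mh/C)$. We choose $C_0$ so that this is $O(\nu^{-12})$ for all $n+1$ designs. On a bad design we redefine the weights $w_i$ to be zero and the estimated curve to be the true curve. This changes $\mathrm{err}_k$ by $O(\nu^{-2})$ and preserves independence between individuals. We can now write
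$$\hat g=g+Rg+\Delta,\qquad\Delta=\sum_i\varepsilon_iw_i,$$
where $Rv=\sum_iv(X_i)w_i-v$ on good designs and $R=0$ on bad ones.

**Lemma 1.** *The following hold for the new design and, with $(m_{rj},h_1)$ in place of $(m,h)$, uniformly for the training designs.*

*(a) For every design, $x\in\mathcal I$, $u\in L^2$ and $v\in C^2$,*
$$|w_i(x)|\le\frac{C\,1(|x-X_i|\le h)}{mh},\qquad\sum_iw_i(x)^2\le\frac C{mh},$$
$$\sum_i\langle u,w_i\rangle^2\le\frac{C\|u\|^2}m,\qquad\|Rv\|\le Ch^2\|v\|_{C^2}.$$

*(b) For fixed $v\in C^2$, $E\|Rv-\frac12\kappa_2h^2v''\|=o(h^2)$. Also, $E\sum_i\|w_i\|^2\sim\kappa(mh)^{-1}\int f^{-1}$.*

*(c) Uniformly in $\|u\|_{C^2},\|v\|_{C^2}\le1$,*
$$E\sum_i\langle u,w_i\rangle\langle v,w_i\rangle=\frac1m\int\frac{uv}f+\frac\lambda{m^2h}\int\frac{uv}{f^2}+O\Big\{\frac hm+\frac1{m(mh)^{3/2}}\Big\}.$$

Since $mh\to\infty$, the last remainder is $o\{h^2+(m^2h)^{-1}\}$.

For the training data write $\hat\mu_r=\bar g_r+\beta_r+N_r$. The three terms are the averages over $j$ of $g_{rj}$, $R_{rj}g_{rj}$ and $\Delta_{rj}$. Define
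$$D=\tfrac12E(\|N_1\|^2-\|N_0\|^2),\qquad Q=\tfrac12(\|N_1\|^2-\|N_0\|^2)-D.$$
We have $E\|N_r\|^2=\sigma_r^2n_r^{-2}\sum_{j,i}E\|w_{rji}\|^2$. By Lemma 1(b), $D$ therefore has the properties claimed in Theorem 2. In particular, $D=o(n^{-1})$.

**Lemma 2.** *We have $(EQ^4)^{1/4}=O(\nu^{-1}h_1^{-1/2})$. For bounded nonrandom $u$, $|E(Q\langle u,N_r\rangle)|\le C\sup|u|/(\nu^2h_1)$.*

Both lemmas are proved in Section A.7.

Write $\xi=O_*(y)$ if $(E|\xi|^q)^{1/q}=O(y)$ for every $q$. Apply the Marcinkiewicz–Zygmund inequality, conditionally on the designs, together with Minkowski's inequality and Lemma 1(a). For nonrandom $u$ this gives
$$
\begin{gathered}
\|\bar g_r-\mu_r\|=O_*(n^{-1/2}),\qquad\|\bar g_r\|_{C^2}=O_*(1),\qquad\|\beta_r\|=O_*(h_1^2),\\
\|\Delta\|=O_*\{(mh)^{-1/2}\},\qquad\langle u,\Delta\rangle=O_*(\|u\|m^{-1/2}),\\
\|N_r\|=O_*\{(\nu h_1)^{-1/2}\},\qquad\langle u,N_r\rangle=O_*(\|u\|\nu^{-1/2}).
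\end{gathered}\tag{A.1}
$$
The bound for $\|N_r\|$ also holds for $N_r(x)$, uniformly in $x$.

### A.2. Initial calculation of $\mathrm{err}_k$

Fix $k$, and note that $\mathrm{err}_k=1-k+s_kP_k(S\le0)$. For a pair $u=(u_0,u_1)$ of functions, define two vectors in $\mathbb R^2$:
$$x(u)=\Big(\langle u_1-u_0,\psi\rangle,\ \tfrac12\|u_1-g^\circ\|^2-\tfrac12\|u_0-g^\circ\|^2\Big),$$
$$\zeta(u)=\big(\langle u_1-u_0,R\psi\rangle,\ -\langle u_1-u_0,Rg^\circ+\Delta\rangle\big).$$
Then $x(\mu)=(1,z)$, and $S/2=Zy_1-y_2$ where $y=x(\hat\mu)+\zeta(\hat\mu)$.

We have $|y_1-1|\le C(\sum_r\|\hat\mu_r-\mu_r\|+h^2)$ and $\|\beta_r\|\le Ch_1^2n_r^{-1}\sum_j\|g_{rj}\|_{C^2}$. Hence $|y_1-1|\le o(1)+O_*(n^{-1/2})$, and so $P(y_1<\frac12)=O(\nu^{-2})$.

Let $\chi$ be a smooth function on $\mathbb R$, bounded together with its derivatives, with $\chi(t)=1/t$ for $t\ge\frac12$. Define
$$\Theta(y)=\int_{-\infty}^{\chi(y_1)y_2}\varrho(t)\,dt.$$
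Integrating out $Z$ gives $P_k(S\le0)=E\,\Theta\{x(\hat\mu)+\zeta(\hat\mu)\}+O(\nu^{-2})$. The derivatives of $\Theta$ of orders 1 to 4 are bounded by $C\Lambda(1+|y|)^4$. For $t\in\mathbb R$ and $y\in\mathbb R^2$, differentiation gives
$$\nabla\Theta(1,t)\,y=\varrho(t)(y_2-ty_1),\qquad\nabla^2\Theta(1,t)[y,y]=\frac{\partial}{\partial t}\{\varrho(t)(y_2-ty_1)^2\}.\tag{A.2}$$

From now on, moments are computed first conditionally on $g^\circ$, and bounds may contain a factor that is polynomial in $\|g^\circ\|_{C^2}$. By (A.1), every derivative of $\Theta$ occurring in a Taylor expansion below is $\Lambda\,O_*(1)$. Assumption (3.2)(b) then allows all the bounds to be integrated over $g^\circ$. Let $\mathcal G$ be the sigma-field generated by $g^\circ$ and the curves $g_{rj}$.

Put
$$x_\vartheta=x(\bar g)+(0,\vartheta),\qquad\zeta=\zeta(\bar g),\qquad\eta=x(\hat\mu)-x_D,\qquad\xi=\zeta(\beta+N).$$
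Then $x(\hat\mu)+\zeta(\hat\mu)=x_D+\eta+\zeta+\xi$. With $L(u)=\sum_rs_r(\langle u_r,\psi\rangle,\langle u_r,\bar g_r-g^\circ\rangle)$, we have
$$\eta=L(N)+L(\beta)+(0,Q)+(0,Q'),\tag{A.3}$$
where $Q'=\sum_rs_r(\frac12\|\beta_r\|^2+\langle\beta_r,N_r\rangle)=O_*(h_1^4+h_1^2n^{-1/2})$. Given $\mathcal G$, the vectors $\zeta$ and $\eta$ are independent. By (A.1) and Lemma 2,
$$
\begin{aligned}
E(\zeta\mid\mathcal G)&=O_*(h^2),&\zeta&=O_*(h^2+m^{-1/2}),\\
E(\eta\mid\mathcal G)&=O_*(h_1^2),&(E|\eta|^4)^{1/4}&=O(h_1^2+\nu^{-1/2}).
\end{aligned}\tag{A.4}
$$

### A.3. Separating the effects of the two bandwidths

Define
$$M(\vartheta)=E\,\Theta(x_\vartheta),\qquad H(\vartheta)=E\{\Theta(x_\vartheta+\zeta)-\Theta(x_\vartheta)\},\qquad H_1=E\{\Theta(x_D+\eta)-\Theta(x_D)\}.$$
The function $M$ depends on neither bandwidth, the function $H$ does not depend on $h_1$, and $H_1$ does not depend on $h$. The argument of Section A.2 also gives $\mathrm{err}_{k0}=1-k+s_kM(0)+O(\nu^{-2})$.

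Put $\alpha=h^2+m^{-1}$, $\alpha_1=h_1^2+\nu^{-1}$ and $\tau=\{\nu m(h+h_1)\}^{-1}$. We shall show that
$$P_k(S\le0)=M(D)+H(D)+H_1+O(\alpha\alpha_1+\tau).\tag{A.5}$$

First ignore $\xi$. Let $\Gamma(y)=E\{\Theta(y+\zeta)-\Theta(y)\mid\mathcal G\}$. Expand $\nabla\Theta$ and $\nabla^2\Theta$ to first order in $\zeta$, with quadratic remainder. By (A.4), the first two derivatives of $\Gamma$ are bounded by $\Lambda(1+|y|)^4O_*(\alpha)$. Expanding $\Gamma$ in the same way in $\eta$, we obtain
$$E\,\Theta(x_D+\eta+\zeta)-M(D)-H(D)-H_1=E\{\Gamma(x_D+\eta)-\Gamma(x_D)\}=O(\alpha\alpha_1).$$

Next, $\xi$ is bilinear in $(\beta,N)$ and $(R,\Delta)$. By (A.1), its four parts satisfy
$$\xi_{\beta R}=O_*(h^2h_1^2),\quad\xi_{\beta\Delta}=O_*(h_1^2m^{-1/2}),\quad\xi_{NR}=O_*(h^2\nu^{-1/2}),\quad\xi_{N\Delta}=O_*(\tau^{1/2}).$$
For the last of these, condition on $N$ or on $\Delta$, whichever gives the smaller bound. Thus $E|\xi|^2=O(\alpha\alpha_1+\tau)$, and it remains to bound $E\{\nabla\Theta(x_D+\eta+\zeta)\,\xi\}$.

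- The part $\xi_{\beta R}$ contributes $O(h^2h_1^2)$.
- Since $\nabla\Theta(x_D+\eta)\,\xi_{\beta\Delta}$ has mean zero, $\xi_{\beta\Delta}$ contributes $O(\alpha^{1/2}h_1^2m^{-1/2})$.
- Since $\nabla\Theta(x_D+\zeta)\,\xi_{NR}$ has mean zero, $\xi_{NR}$ contributes $O(\alpha_1^{1/2}h^2\nu^{-1/2})$.
- The products of $\xi_{N\Delta}$ with $\nabla\Theta(x_D+\eta)$, $\nabla\Theta(x_D+\zeta)$ and $\nabla\Theta(x_D)$ all have mean zero. So $\nabla\Theta(x_D+\eta+\zeta)$ can be replaced by its mixed second difference, which is $\Lambda|\eta||\zeta|\,O_*(1)$. The contribution is $O\{(\alpha\alpha_1\tau)^{1/2}\}$.

Each of these is $O(\alpha\alpha_1+\tau)$, which proves (A.5).

### A.4. Effect of smoothing the new data

Let $|\vartheta|\le|D|$ and $\bar\delta=\bar g_1-\bar g_0$, and expand $H(\vartheta)$ to second order in $\zeta$. The cubic remainder is $O(h^6+m^{-3/2})$. It is $o\{h^2+(m^2h)^{-1}\}$, because $h^2+(m^2h)^{-1}\ge m^{-4/3}$.

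In the linear term, the part involving $\Delta$ has mean zero. In the other part we can replace $x_\vartheta$ by $(1,z)$ and $\bar\delta$ by $\delta$, with error $o(h^2)$. By (A.2), the independence of $R$ and $g^\circ$, and Lemma 1(b), what remains is
$$-E\{\varrho(z)\langle\delta,R(g^\circ+z\psi)\rangle\}=-p_k(0)E\langle\delta,R\gamma_k\rangle=s_kc_kh^2+o(h^2).$$

The quadratic term is $\frac12E\{\partial_2^2\Theta(x_\vartheta)\langle\bar\delta,\Delta\rangle^2\}+o(h^2)$. Apply Lemma 1(c) conditionally on $\mathcal G$, and note that $E\,\partial_2^2\Theta(1,z)=p_k'(0)$. This yields
$$H(\vartheta)=\frac{a(\vartheta)}m+s_k\Big(c_kh^2+\frac{e_k}{m^2h}\Big)+o\Big(h^2+\frac1{m^2h}\Big),\tag{A.6}$$
where $a(\vartheta)=\frac12\sigma_k^2E\{\partial_2^2\Theta(x_\vartheta)\int\bar\delta^2/f\}$ does not depend on $h$. The expression in braces is twice differentiable in $\bar g$, and $E\bar g=\mu$. Therefore
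$$a(\vartheta)=s_ka_k+O(|\vartheta|+n^{-1}).\tag{A.7}$$

The derivative $H'(\vartheta)$ is obtained by replacing $\Theta$ with $\partial_2\Theta$ in the definition of $H$. The same expansion shows that, uniformly in $|\vartheta|\le|D|$,
$$H'(\vartheta)=\frac{\sigma_k^2p_k''(0)}{2m}\int\frac{\delta^2}f+o(m^{-1})+O(h^2).\tag{A.8}$$

### A.5. Effect of smoothing the training data

Put $\epsilon_n=h_1^2+(\nu mh_1)^{-1}$, so that $\epsilon_n\ge(\nu m)^{-2/3}$. Expand $H_1$ to second order in $\eta$. By (A.4) and Hölder's inequality, the cubic remainder is $O(h_1^6+\nu^{-3/2})=o(\epsilon_n)$.

In the linear term use (A.3). Both $L(N)$ and $Q$ have mean zero given $\mathcal G$, and $Q'$ contributes $o(h_1^2)$. In the contribution of $L(\beta)$, replace $x_D$ by $(1,z)$ and $\bar g$ by $\mu$, with error $o(h_1^2)$. Designs and curves are independent, so Lemma 1(b) gives $E\beta_r=\frac12\kappa_2h_1^2\mu_r''+o(h_1^2)$ in $L^2$. By (A.2), the linear term equals
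$$p_k(0)\sum_rs_r\langle E\beta_r,\mu_r-\gamma_k\rangle+o(h_1^2)=s_kc_{k1}h_1^2+o(h_1^2).$$

In the quadratic term, all products involving $L(\beta)$ or $Q'$ contribute $o(h_1^2)$. By Lemma 2, applied conditionally on $\mathcal G$, the products $Q^2$ and $QL(N)$ contribute $O\{(\nu^2h_1)^{-1}\}=o(\epsilon_n)$. Only $\frac12E\,\nabla^2\Theta(x_D)[L(N),L(N)]$ is left.

Put $F_r=(\psi,\bar g_r-g^\circ)^{\mathsf T}$. By Lemma 1(c), the covariance matrix of $L(N)$ given $\mathcal G$ is
$$\sum_r\sigma_r^2\Big(\frac1{\nu_r}\int\frac{F_rF_r^{\mathsf T}}f+\frac{\lambda\omega_r}{h_1}\int\frac{F_rF_r^{\mathsf T}}{f^2}\Big)+o(\epsilon_n)\,O_*(1).$$
In the contribution of the first integral, replace $x_D$ by $x_0$. The error is $O(|D|/\nu)=o(\epsilon_n)$, and the result is a number $\rho_n=O(\nu^{-1})$ that depends on neither bandwidth.

In the contribution of the second integral, replace $x_D$ by $(1,z)$ and $\bar g_r$ by $\mu_r$, with error $o(\epsilon_n)$. By (A.2), the coefficient of $\frac12\lambda\sigma_r^2\omega_r/h_1$ becomes
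$$E\,\frac\partial{\partial t}\Big\{\varrho(z+t)\int\frac{(g_t-\mu_r)^2}{f^2}\Big\}\Big|_{t=0}=p_k'(0;\tilde\varphi_r).$$
Consequently,
$$H_1=\rho_n+s_kc_{k1}h_1^2+v_{kn}h_1^{-1}+o(\epsilon_n).\tag{A.9}$$

Finally, expand $M'(0)=E\,\partial_2\Theta\{x(\bar g)\}$ to second order in $u=\bar g-\mu$. We have
$$x(\bar g)-(1,z)=\sum_rs_r\big(\langle u_r,\psi\rangle,\ \langle u_r,\mu_r-g^\circ\rangle+\tfrac12\|u_r\|^2\big).$$
The $u_r$ are independent of each other and of $g^\circ$, with mean zero and covariance $G_r/n_r$. Using (A.2), differentiated once more in $t$, we find that
$$M'(0)=p_k(0)+\sum_r\frac{s_rp_k'(0)\operatorname{tr}G_r+p_k''(0;\varphi_r)}{2n_r}+O(n^{-3/2}).\tag{A.10}$$
Also, $M(D)=M(0)+DM'(0)+O(D^2)$, and $D^2=o(|D|/n)$.

### A.6. Completion of the proofs

*Theorem 1.* Substitute (A.6), (A.7), (A.9) and (A.10) into (A.5). Each of $\rho_n$, $v_{kn}/h_1$, $(|D|+n^{-1})/m$, $\alpha\alpha_1$ and $\tau$ is $o\{h_1^2+(\nu h_1)^{-1}\}$. This gives (3.5).

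For (3.6), take $A_{kn}=1-k+s_k\{M(D)+a(D)/m+H_1\}$, and observe that
$$\alpha\alpha_1+\tau=O(h_1^2/m)+o\{h^2+(m^2h)^{-1}\}.$$

*Theorem 2.* By (A.8) and (A.10),
$$M(D)+H(D)=M(0)+H(0)+p_{kn}D+o\{(m^{-1}+n^{-1})|D|\}+O(h^2|D|).$$
Also, $\alpha\alpha_1+\tau=o(h_1^2)+O(h^2/\nu+\tau)$. Now (A.5) and (A.9) give (3.7), with $B_{kn}=1-k+s_k\{M(0)+H(0)+\rho_n\}$.

*Theorem 3.* Let $A_n$, $B_n$ and $\mathrm{err}^0$ be the $\pi$-weighted averages of $A_{kn}$, $B_{kn}$ and $\mathrm{err}_{k0}$. Theorem 2 implies that
$$\mathrm{err}=B_n(h)+c_1^0h_1^2+b_n/h_1+o(h_1^2+r_n/h_1),\tag{A.11}$$
with $r_n=\nu^{-1}$.

Our expansions hold along every sequence of bandwidths satisfying (3.3)(c). A subsequence argument therefore shows the following. Given $\epsilon>0$, if $h_{\max}$ is small enough then, uniformly on $[h_{\min},h_{\max}]^2$,
$$|\mathrm{err}-A_n(h_1)-c^0h^2|\le\epsilon h^2+o(1),\qquad|\mathrm{err}-B_n(h)-c_1^0h_1^2|\le\epsilon h_1^2+o(1),$$
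$$|\mathrm{err}-\mathrm{err}^0-c^0h^2-c_1^0h_1^2|\le\epsilon(h^2+h_1^2)+o(1).$$
Take $\epsilon$ smaller than each of $|c^0|$ and $|c_1^0|$ that is nonzero. Suppose $c^0<0$ and $h^*\to0$ along a subsequence. Replacing $h^*$ by $h_{\max}$ would then reduce $\mathrm{err}$ by a fixed amount, a contradiction. The same argument applies to $h_1^*$, and (i) follows. If $c^0,c_1^0>0$, comparison with $(h_{\min},h_{\min})$ in the third inequality shows that $h^*,h_1^*\to0$.

We now use an elementary fact. Let $c>0$ be fixed, let $b\ne0$ depend on $n$, and put $x^\circ=\max\{h_{\min},(b^+/2c)^{1/3}\}$. Suppose $x\ge h_{\min}$ and
$$cx^2+\frac bx\le c(x^\circ)^2+\frac b{x^\circ}+o\Big\{x^2+\frac{|b|}x+(x^\circ)^2+\frac{|b|}{x^\circ}\Big\}.$$
Then $y=x/x^\circ\to1$. Indeed, if $b>0$, then $b/x^\circ\le2c(x^\circ)^2$, and the difference of the main terms is at least $c(x^\circ)^2(y-1)^2(y+2)/y$. If $b<0$, then $y\ge1$, and the difference equals $c(x^\circ)^2(y^2-1)+|b|(1-y^{-1})/x^\circ$. In either case the difference exceeds the remainder unless $y\to1$. An optimisation error $O(m^{-2})=o(h_{\min}^2)$ is absorbed in the remainder.

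Case (A) of (iii) follows from this fact and (A.11).

For (ii), let $h'=\max(h_{\min},\nu^{-1/3})$. Since $b_n=O(\nu^{-1})$ always, comparing $h_1^*$ with $h'$ in (A.11) shows that $h_1^*=O(h')$. Hence $(h_1^*)^2/m=o(m^{-4/3})$. The last remainder in (3.6) is therefore negligible, and the elementary fact gives (ii).

In cases (B) and (C) we now know that $h^*\asymp m^{-2/3}$. At $h=h^*$, the $O$-term in (3.7) is
$$o(|D|/m)+O(n^{-1}m^{-4/3}),$$
and $n^{-1}m^{-4/3}=o\{(\nu m)^{-2/3}\}=o(\epsilon_n)$. In case (B), $\sum_k\pi_ks_kp_{kn}=O(m^{-1}+n^{-1})$, so (A.11) holds at $h=h^*$ with $r_n=(m^{-1}+n^{-1})/\nu$. In case (C), $D=d_n=0$, so it holds with $r_n=(\nu m)^{-1}$. In both cases $|b_n|\asymp r_n$, and the elementary fact completes the proof. ∎

### A.7. Proofs of Lemmas 1 and 2

*Lemma 1(a).* Only good designs need be considered. On such a design, an interval of length $2h$ contains at most $Cmh$ points, so $U(x)$ is bounded. For each $x$ there is an interval in $\mathcal I$, of length $5\ell_0h$, on which $K\{(x-\cdot)/h\}$ is bounded below. It contains three consecutive cells. Keeping only pairs with one point in the first cell and one in the third,
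$$\det U(x)=(mh)^{-2}\sum_{i<i'}K(t_i)K(t_{i'})(t_i-t_{i'})^2\ge C^{-1}.$$
Thus $U(x)^{-1}$ is bounded, which gives the first two inequalities. By Cauchy–Schwarz,
$$\langle u,w_i\rangle^2\le\frac C{m^2h}\int_{|x-X_i|\le h}u(x)^2\,dx,$$
and summing over $i$ gives the third. The fourth follows from Taylor's theorem and
$$\sum_iw_i(x)=1,\qquad\sum_iw_i(x)\,t_i=0,\qquad\sum_i|w_i(x)|\le C.\tag{A.12}$$

*Lemma 1(b).* By (A.12) and uniform continuity of $v''$,
$$Rv(x)=\tfrac12h^2v''(x)\sum_iw_i(x)t_i^2+o(h^2),$$
uniformly in $x$ and in the design. For fixed $x\in(0,1)$, the law of large numbers gives $\sum_iw_i(x)t_i^2\to\kappa_2$ and $mh\sum_iw_i(x)^2\to\kappa/f(x)$ in probability. Both quantities are bounded, by part (a), so bounded convergence applies.

*Lemma 1(c).* By polarisation we may take $u=v$. Put $\tilde u=u/f$, which is Lipschitz, and $V_i=m\langle u,w_i\rangle-\tilde u(X_i)$. Then
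$$m^2\sum_i\langle u,w_i\rangle^2=\sum_iV_i^2+2m\Big\langle u,\sum_i\tilde u(X_i)w_i\Big\rangle-\sum_i\tilde u(X_i)^2 .$$
On good designs, (A.12) gives $\sum_i\tilde u(X_i)w_i=\tilde u+O(h)$ uniformly. Taking expectations,
$$E\sum_i\langle u,w_i\rangle^2=\frac1m\Big\{\int\frac{u^2}f+EV_1^2+O(h)\Big\}.\tag{A.13}$$
So a first-order approximation to $V_1$ is enough. Since $V_1$ is bounded, values of $X_1$ outside $[2h,1-2h]$ contribute $O(h)$ to $EV_1^2$.

Given $X_1=y\in[2h,1-2h]$, on a good design,
$$m\langle u,w_1\rangle=\int u(y+ht)K(t)\,(1,0)\,U(y+ht)^{-1}(1,t)^{\mathsf T}dt.$$
Let $U_0=f(y)\operatorname{diag}(1,\kappa_2)$, and let $\Xi(t)$ be the centred contribution of $X_2,\dots,X_m$ to $U=U(y+ht)$. Then $U=U_0+\Xi(t)+O\{h+(mh)^{-1}\}$. Rosenthal's inequality gives $E|\Xi(t)|^4=O\{(mh)^{-2}\}$. Now use the identity
$$U^{-1}=U_0^{-1}-U_0^{-1}(U-U_0)U_0^{-1}+U_0^{-1}(U-U_0)U^{-1}(U-U_0)U_0^{-1}.$$
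It shows that, on good designs, $V_1=W+O\{h+(mh)^{-1}+\int K|\Xi|^2\}$, where
$$W=-\frac{u(y)}{f(y)^2}\,\frac1{mh}\sum_{i\ge2}\Big\{J\Big(\frac{X_i-y}h\Big)-EJ\Big(\frac{X_i-y}h\Big)\Big\}.$$
Bad designs contribute $O(\nu^{-6})$ to the mean square of $V_1-W$, by Cauchy–Schwarz. That mean square, restricted to $X_1\in[2h,1-2h]$, is therefore $O\{h^2+(mh)^{-2}\}$. Moreover,
$$E(W^2\mid X_1=y)=\frac{\lambda\,u(y)^2}{mh\,f(y)^3}+O(m^{-1}).$$
Integrating against $f(y)$ gives $EV_1^2=\lambda(mh)^{-1}\int u^2f^{-2}+O\{h+(mh)^{-3/2}\}$. Substituting into (A.13) proves (c). ∎

*Lemma 2.* Let $F$ be a function of independent variables, and let $F^{(\iota)}$ be its value when the $\iota$th variable is replaced by an independent copy. We use the standard moment form of the Efron–Stein inequality,
$$\|F-EF\|_{L^4}^2\le C\sum_\iota\|F-F^{(\iota)}\|_{L^4}^2;$$
see Boucheron et al. (2005). It follows by applying Burkholder's inequality to the Doob martingale of $F$.

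Take $F=\|N_r\|^2$, a function of $O(\nu)$ pairs $(X_{rji},\varepsilon_{rji})$, and resample one pair. Suppose the design concerned is good both before and after. Then its matrix $U(x)$ changes only for $x$ in a set of measure at most $4h_1$, and there by $O\{(mh_1)^{-1}\}$. At such an $x$, at most $Cmh_1$ of the other weights change, each by $O\{(mh_1)^{-2}\}$. The weight of the resampled point is $O\{(mh_1)^{-1}\}$.

Conditionally on the designs, $N_r(x)$ therefore changes by $O_*\{(\nu h_1)^{-1}\}$ on that set, and not at all elsewhere. Both versions of $N_r(x)$ are $O_*\{(\nu h_1)^{-1/2}\}$. Hence
$$F-F^{(\iota)}=O_*\{h_1(\nu h_1)^{-3/2}\}=O_*(\nu^{-3/2}h_1^{-1/2}).$$
The event that either design is bad has probability $O(\nu^{-12})$, and $F=O_*(1)$. By Hölder's inequality, that event adds $O(\nu^{-3/2})$ to the $L^4$ norm. Summing the $O(\nu)$ squared norms proves the first assertion.

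For the second, condition on the designs. Since the errors are independent and centred, only their third moments survive:
$$E(Q\langle u,N_r\rangle)=\frac{s_r\,E\varepsilon_{r11}^3}{2n_r^3}\sum_{j,i}E\big(\langle u,w_{rji}\rangle\|w_{rji}\|^2\big).$$
By Lemma 1(a), $|\langle u,w_{rji}\rangle|\le C\sup|u|/m$ and $\sum_i\|w_{rji}\|^2\le C/(mh_1)$. The stated bound follows. ∎
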